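\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ASEP}{\mathrm{ASEP}_{m,n}}
\newcommand{\APPT}{\mathrm{APPT}_{m,n}}
\newcommand{\Ks}{K_{\mathrm{sep}}}
\newcommand{\Kp}{K_{\mathrm{ppt}}}
\newcommand{\Qsc}{Q_{\mathrm{sc}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vrad}{vrad}
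\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Absolute separability and the asymptotic geometry\\
of absolutely PPT states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A state on $\C^m\otimes\C^n$ is absolutely separable if every state with
the same spectrum is separable, and absolutely PPT if every such state has
a positive partial transpose. Whether the two properties are equivalent is
a long-standing open problem. We prove that, in high dimensions of bounded
ratio, almost every absolutely PPT state is absolutely separable: the ratio
of the Hilbert--Schmidt volumes of the two sets tends to one. We determine
their asymptotic volume radii for arbitrary relative sizes of $m$ and $n$.
We also show that random induced states acquire both properties at the same
sharp threshold, which settles the case of comparable dimensions left open
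by Collins, Nechita and Ye. For $m=n$ the threshold is $m^4$, and the volume
radius is asymptotic to that of the Gurvits--Barnum ball. The proofs rest on
Gaussian compressions of entanglement witnesses, a maximum entropy problem
with a quantile constraint, and a multiplicative factorization of the
semicircle law.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The states of a composite quantum system form a convex body of large
dimension, and the strength of an entanglement criterion can be measured by
the volume of the set of states that pass it. This point of view goes back
to \.Zyczkowski, Horodecki, Sanpera and Lewenstein \cite{ZHSL}. A state on
$\C^m\otimes\C^n$ is a positive semidefinite operator of trace one, and it
is \emph{separable} if it is a convex combination of product states. Peres
\cite{Peres} observed that separable states have a positive partial
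transpose (PPT). In high dimensions this necessary condition is far from
sufficient. For $m=n$, Aubrun and Szarek \cite{AS} showed that the volume
radius of the separable states is smaller than that of the PPT states by a
factor of order $\sqrt m$. Accordingly, random induced states become PPT
long before they become separable \cite{Aubrun,ASY}.

A different picture is suggested by criteria that use only the spectrum.
A state $\rho$ is \emph{absolutely separable} \cite{KZ} if $U\rho U^*$ is
separable for every unitary $U$ on $\C^m\otimes\C^n$. \emph{Absolutely PPT}
states are defined in the same way. We denote the two convex sets by
\[
 \ASEP\subseteq\APPT.
\]
Knill asked for a description of the first set \cite[Problem~15]{KW}, and
Hildebrand \cite{Hildebrand} described the second by linear matrix
inequalities in the ordered eigenvalues. The sets coincide for two qubits,
by the work of Verstraete, Audenaert and De Moor \cite{VAD}, and whenever
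one factor is a qubit, by a theorem of Johnston \cite{Johnston}. Arunachalam,
Johnston and Russo \cite{AJR} asked whether they always coincide, and showed
that several standard criteria cannot distinguish them. The classical inner
bound for both sets is the Euclidean ball of Gurvits and Barnum \cite{GB}.

The asymptotic study of these sets was initiated by Collins, Nechita and Ye
\cite{CNY}. For $m\le n$, they proved that a random induced state becomes
absolutely PPT when the dimension of the environment is of order $m^3n$.
They obtained a sharp threshold when $m/n\to0$. For comparable $m$ and $n$,
and in particular for $m=n$, their upper and lower constants differ.
Thresholds for related spectral criteria were found by Jivulescu, Lupa and
Nechita \cite{JLN}.

Here we determine the sharp threshold and the asymptotic volume radius for
both sets and for all relative sizes of $m$ and $n$. For comparable
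dimensions, we also answer the question of Arunachalam, Johnston and Russo
for all but a vanishing fraction of the absolutely PPT states. We do not
decide whether the two sets are equal.

\subsection{Main results}

We always assume $2\le m\le n$ and put $N:=mn$. Limits are taken along
sequences of pairs $(m,n)$ with $N\to\infty$. Volume refers to the
Hilbert--Schmidt metric on the $(N^2-1)$-dimensional space of Hermitian
operators of a given trace, and $\vrad(K)$ is the radius of a Euclidean ball
with the same volume as $K$.

\begin{thmalpha}[Almost every absolutely PPT state is absolutely separable]
\label{thm:ratio}
If $n/m$ remains bounded, then
\[
 \frac{\vol(\ASEP)}{\vol(\APPT)}\longrightarrow1.
\]
\end{thmalpha}

This is a statement about the volumes themselves, and is much stronger than
asymptotic equality of the volume radii.

To compute the radii, let $\calQ$ be the set of nondecreasing integrable
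functions on $(0,1)$. We regard them as quantile functions and identify
functions that agree almost everywhere. For $Q\in\calQ$ and $0<u<1$, put
\[
 \Delta_Q(u):=\frac{Q(1-u/2)-Q(u/2)}2,\qquad
 \Sigma(Q):=\int_0^1\!\!\int_0^1\log|Q(u)-Q(v)|\dd u\dd v
 \in[-\infty,\infty).
\]
For a nonnegative random variable $Y$, let $Y^\downarrow$ be the
nonincreasing function on $(0,1)$ with the same distribution. For
$0<\tau\le1$, define
\begin{equation}
 \label{eq:N}
 \calN_\tau(Q):=\sup_S\int_0^1(SS')^\downarrow(u)\,\Delta_Q(\tau u)\dd u,
\end{equation}
where $S$ ranges over the nonnegative random variables with $\EE S^2=1$ and
$S'$ is an independent copy of $S$. We write $\Qsc$ for the quantile
function of the semicircle law on $[-2,2]$, and set
\[
 b_m:=m-\sqrt{m^2-1}.
\]

\begin{thmalpha}[Volume asymptotics and the limiting spectrum]
\label{thm:volume}
Let $A_{m,n}$ denote either $\ASEP$ or $\APPT$.
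\begin{enumerate}
\item Let $m/n\to\tau\in(0,1]$. There is a unique $Q_\tau\in\calQ$ of mean
zero that maximizes $\Sigma$ subject to $\calN_\tau\le1$, and
\[
 \vrad(A_{m,n})\sim\frac{e^{1/4+\Sigma(Q_\tau)}}{m\sqrt N}.
\]
If $\rho$ is uniformly distributed on $A_{m,n}$, then the empirical
eigenvalue distribution of $m(N\rho-I)$ converges weakly, in probability,
to the law with quantile function $Q_\tau$.
\item We have $Q_1=\Qsc$. In particular, $\vrad(A_{m,m})\sim m^{-2}$.
\item If $m/n\to0$, with $m$ bounded or not, then
\[
 \vrad(A_{m,n})\sim\frac{b_m\,e^{1/4-b_m^2/2}}{\sqrt N}.
\]
\end{enumerate}
\end{thmalpha}

The Gurvits--Barnum ball has radius $(N(N-1))^{-1/2}$. Part (ii) therefore
says that, for equal dimensions, both sets have asymptotically the volume
radius of their inscribed ball.

The random induced state with an environment of dimension $s$ is
$\rho_s:=GG^*/\tr(GG^*)$, where $G$ is an $N\times s$ matrix of independent
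standard complex Gaussian variables. Put
\begin{equation}
 \label{eq:kappa}
 \kappa(\tau):=\calN_\tau(\Qsc)^2\quad(0<\tau\le1),\qquad\kappa(0):=4.
\end{equation}

\begin{thmalpha}[The sharp threshold]
\label{thm:threshold}
The function $\kappa$ is continuous and nonincreasing on $[0,1]$, and
$\kappa(1)=1$. Let
\[
 s_{m,n}:=\frac{\kappa(m/n)}4\bigl(m+\sqrt{m^2-1}\bigr)^2\,mn
\]
and fix $\varepsilon>0$. If $s\ge(1+\varepsilon)s_{m,n}$, then
$\PP(\rho_s\in\ASEP)\to1$. If $s\le(1-\varepsilon)s_{m,n}$, then
$\PP(\rho_s\in\APPT)\to0$. In particular, for $m=n$ both properties have the
sharp threshold $m^4$.
\end{thmalpha}

\subsection{Outline of the proofs}

A state is absolutely PPT if its ordered spectrum has a nonnegative pairing
with the oppositely ordered spectrum of every partially transposed pure
state. The latter spectra consist essentially of signed products of two
Schmidt coefficients, which leads to the constraint \eqref{eq:N}. The
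modulus of a semicircular variable is distributed as a product of two
independent, identically distributed factors. This makes the case $\tau=1$
explicitly solvable.

To pass from PPT to separability, we show that the two are exactly
equivalent for operators $I+X$ when $X$ has bounded Hilbert--Schmidt norm
and sufficiently small eigenvalues. No margin in the PPT condition is
allowed here, because almost all of the volume lies very close to the
boundary. We split off the finitely many large eigenvalues of the partial
transpose of $X$, and test an arbitrary entanglement witness on random
product vectors adapted to the corresponding eigenvectors.

Section~\ref{sec:quantiles} treats the spectral constraint, and
Section~\ref{sec:sep} proves the separability criterion.
Theorems~\ref{thm:ratio} and~\ref{thm:volume} are proved in
Section~\ref{sec:volumes}, and Theorem~\ref{thm:threshold} in
Section~\ref{sec:induced}.

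\section{Witnesses, quantiles and the semicircle law}
\label{sec:quantiles}

We write $\|\cdot\|_p$ for the Schatten norms and $\|\cdot\|$ for the
operator norm and the norm of a vector. Inner products are antilinear in
the first argument. An operator on $\C^m\otimes\C^n$ is written as
$Z=\sum_{i,k}e_ie_k^*\otimes Z_{ik}$. Its partial transpose has the blocks
$(Z^\Gamma)_{ik}=Z_{ki}$, and its partial trace is $\tr_1Z:=\sum_iZ_{ii}$.

A Hermitian operator $W$ is \emph{block-positive} if
$\langle a\otimes b,W(a\otimes b)\rangle\ge0$ for all $a,b$. We call an
operator separable if it is a nonnegative multiple of a separable state.
By duality of closed convex cones, a Hermitian $Z$ is separable if and only
if $\tr(WZ)\ge0$ for every block-positive $W$; see \cite{HHH}.

Let $\calH_0$ be the space of traceless Hermitian operators, and put
\[
 \Ks:=N\cdot\ASEP-I,\qquad\Kp:=N\cdot\APPT-I.
\]
These are compact convex subsets of $\calH_0$, invariant under unitary
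conjugation. For $X\in\calH_0$, we denote the eigenvalues by
$x_1\ge\dots\ge x_N$. We let $Q_X\in\calQ$ be the quantile function of the
empirical eigenvalue distribution of $mX$.

\subsection{Elementary inner and outer bounds}

We have $X\in\Kp$ if and only if $g(X)\le1$, where
\[
 g(X):=\max_{U,\psi}\Bigl(-\tr\bigl(UXU^*(\psi\psi^*)^\Gamma\bigr)\Bigr)
\]
and the maximum is over unitaries $U$ and unit vectors $\psi$. If $\psi$ has
Schmidt coefficients $s_1,\dots,s_m\ge0$, then $(\psi\psi^*)^\Gamma$ has the
eigenvalues
\begin{equation}
 \label{eq:witness}
 s_i^2\quad(1\le i\le m),\qquad\pm s_is_j\quad(i<j),
\end{equation}
together with $N-m^2$ zeros. The maximum over $U$ is attained by a matching
of the two spectra. This description is due to Hildebrand \cite{Hildebrand}.

The next lemma collects known criteria. The first condition in (i) comes
from \cite{GB}, the second from the bound on completely bounded norms of
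positive maps (see \cite{ADMPR}), and the test in (ii) is used in
\cite{CNY}. We include the proofs, which are short.

\begin{lemma}
\label{lem:elementary}
Let $X\in\calH_0$.
\begin{enumerate}
\item If $\|X\|_2\le1$ or $\frac{m-1}2x_1-\frac{m+1}2x_N\le1$, then
$X\in\Ks$.
\item Let $x^+$ be the mean of the $\binom m2$ largest eigenvalues and $x^-$
the mean of the $\binom{m+1}2$ smallest ones. If $X\in\Kp$, then
\begin{equation}
 \label{eq:outer}
 \frac{m-1}2x^+-\frac{m+1}2x^-\le1
 \qquad\text{and}\qquad\int_0^1|Q_X|\le8.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be block-positive. For each $b\in\C^n$, the matrix
$(\langle b,W_{ik}b\rangle)_{i,k}$ is positive semidefinite. If $U$ is a
unitary on $\C^n$ with orthonormal eigenbasis $(b_l)$, then
\[
 |\tr(W_{ik}U)|\le\sum_l|\langle b_l,W_{ik}b_l\rangle|
 \le(\tr W_{ii}\,\tr W_{kk})^{1/2}.
\]
The right-hand side thus bounds $\|W_{ik}\|_1$. Summing over the blocks
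gives $\|W\|_2\le\tr W$ and $\|W\|_1\le m\tr W$. Normalize $\tr W=1$. The
negative and positive parts of $W$ then have traces at most $(m-1)/2$ and
$(m+1)/2$. Since $x_1\ge0\ge x_N$, either condition in (i) gives
$\tr(WX)\ge-1$. Both conditions are unitarily invariant, so (i) follows.

The first inequality in \eqref{eq:outer} is obtained from
\eqref{eq:witness} with $s_i=m^{-1/2}$. Put $k=\binom m2\le N/2$. Since
$x^-\le0$, we get $x_1+\dots+x_k\le m$. The partial sums of the eigenvalues
form a concave sequence that vanishes at $0$ and $N$ and has maximum
$\|X\|_1/2$. Hence $k\|X\|_1/(2N)\le m$, and
$\int|Q_X|=m\|X\|_1/N\le4m/(m-1)\le8$.
\end{proof}

\subsection{The limiting constraint}

Since $\EE(SS')^2=1$ in \eqref{eq:N}, the Cauchy--Schwarz inequality gives,
for bounded $Q,R\in\calQ$,
\begin{equation}
 \label{eq:lipschitz}
 |\calN_\tau(Q)-\calN_{\tau'}(R)|
 \le\|\Delta_Q(\tau\,\cdot)-\Delta_R(\tau'\,\cdot)\|_{L^2(0,1)}.
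\end{equation}

\begin{lemma}
\label{lem:limit}
Let $m/n\to\tau>0$. Consider a sequence of operators $X\in\calH_0$ such that
$Q_X$ is bounded in $L^1$ and converges almost everywhere to $Q$. Then
$\liminf g(X)\ge\calN_\tau(Q)$. If the functions $Q_X$ are uniformly
bounded, then $g(X)\to\calN_\tau(Q)$.
\end{lemma}

\begin{proof}
Given Schmidt coefficients $\mathbf s=(s_i)$, let $w_1\ge\dots\ge w_k$ be
the $k=\binom m2$ products $s_is_j$ with $i<j$. If $J,J'$ are independent
and uniform on $\{1,\dots,m\}$, then
\begin{equation}
 \label{eq:discrete}
 g_{\mathbf s}(X):=\sum_{l=1}^kw_l(x_l-x_{N+1-l})
 =\int_0^1\bigl(ms_Js_{J'}\mathbf 1_{J\ne J'}\bigr)^\downarrow(u)\,
 \Delta_{Q_X}\Bigl(\frac mnu\Bigr)\dd u.
\end{equation}
Indeed, on $(2(l-1)/m^2,2l/m^2)$ the two factors of the integrand are $mw_l$
and $m(x_l-x_{N+1-l})/2$.

In any matching of \eqref{eq:witness} with the spectrum of $X$, the
eigenvalues $\pm w_l$ contribute at most $g_{\mathbf s}(X)$, and the
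eigenvalues $s_i^2$ at most $\|X\|$. Conversely, match $-w_l$ with $x_l$,
match $w_l$ with $x_{N+1-l}$, and match the $s_i^2$ with the $m$ smallest
remaining eigenvalues. These have indices greater than
$N-\binom{m+1}2\ge N/4$, so they are at most $4\|X\|_1/N$. Therefore
\[
 \max_{\mathbf s}g_{\mathbf s}(X)-\frac4m\int_0^1|Q_X|
 \le g(X)\le\max_{\mathbf s}g_{\mathbf s}(X)+\|X\|
 \le\calN_{m/n}(Q_X)+\|X\|,
\]
where the last step uses $S=\sqrt m\,s_J$ in \eqref{eq:N}.

By monotonicity, $\Delta_{Q_X}(mu/n)\to\Delta_Q(\tau u)$ for almost every
$u$. Given $S$ as in \eqref{eq:N}, we can choose $\mathbf s$ so that
$\sqrt m\,s_J\to S$ in distribution, for example by normalizing a sample of
$m$ independent copies of $S$. The first factor in \eqref{eq:discrete} then
converges almost everywhere to $(SS')^\downarrow$, and Fatou's lemma gives
the lower bound. In the uniformly bounded case $\|X\|\to0$, and the upper
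bound follows from \eqref{eq:lipschitz} and dominated convergence.
\end{proof}

\subsection{A factorization of the semicircle law}

\begin{lemma}
\label{lem:semicircle}
We have $\calN_1(\Qsc)=1$, and $\int_0^1Q\,\Qsc\le\calN_1(Q)$ for every
$Q\in\calQ$.
\end{lemma}

\begin{proof}
Let $\xi$ be semicircular on $[-2,2]$. Then $B=\xi^2/4$ has the beta
distribution with parameters $1/2$ and $3/2$. We use the classical fact that
$-\log B$ is infinitely divisible. Explicitly, Gauss's integral for the
digamma function gives, for $z\ge0$,
\[
 \log\EE B^z=\log\frac{\Gamma(z+1/2)}{\Gamma(1/2)\Gamma(z+2)}
 =\int_0^\infty(e^{-zt}-1)\frac{e^{-t/2}-e^{-2t}}{t(1-e^{-t})}\dd t,
\]
and the last fraction is the density of a positive L\'evy measure. Halving
this measure shows that $B$ is distributed as $B_1B_2$, with $B_1,B_2$
independent and identically distributed in $(0,1]$. For $S=\sqrt{2B_1}$,
the product $SS'$ has the law of $|\xi|$, and $(\EE S^2)^2=\EE\xi^2=1$.

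Thus $\Delta_{\Qsc}=|\xi|^\downarrow$ is one of the weights allowed in
\eqref{eq:N}. By symmetry of the semicircle law,
$\int Q\,\Qsc=\int\Delta_Q\Delta_{\Qsc}\le\calN_1(Q)$. In particular
$\calN_1(\Qsc)\ge1$, and Cauchy--Schwarz gives the reverse inequality.
\end{proof}

\section{Gaussian compressions and separability}
\label{sec:sep}

This section is devoted to the following criterion.

\begin{proposition}[Exactness of the PPT criterion]
\label{prop:exact}
For every $H>0$ there is $\beta=\beta(H)>0$ such that the following holds
for all $m$ and $n$. If $X$ is Hermitian and
\[
 \|X\|_2\le H,\qquad m\tr X^4\le\beta^4,\qquad I+X^\Gamma\ge0,
\]
then $I+X$ is separable.
\end{proposition}

\subsection{Moment estimates}

Let $a$ be a standard complex Gaussian vector in $\C^m$. For a vector
$\phi=\sum_ie_i\otimes\phi_i$ and a Hermitian operator $Z$, define
\[
 \phi_a:=\sum_i\bar a_i\phi_i,\qquad
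 Z_a:=\sum_{i,k}\bar a_ia_kZ_{ik},\qquad Z_a^\circ:=Z_a-\tr_1Z.
\]
Then $\langle\phi,a\otimes b\rangle=\langle\phi_a,b\rangle$ and
$\langle a\otimes b,Z(a\otimes b)\rangle=\langle b,Z_ab\rangle$ for all
$b\in\C^n$. Wick's formula gives
\begin{equation}
 \label{eq:wick}
 \begin{gathered}
 \EE\|\phi_a\|^2=\|\phi\|^2,\qquad\EE\|\phi_a\|^4\le2\|\phi\|^4,\\
 \EE\tr(T_aZ_a^\circ)=\tr(TZ),\qquad
 \EE\|T_a\|_2^2=\|T\|_2^2+\|\tr_1T\|_2^2
 \end{gathered}
\end{equation}
for Hermitian $T$ and $Z$. We also use the equivalence of moments of
Gaussian polynomials \cite[Section~3.2]{LT}: there is an absolute constant
$C_0$ such that
\begin{equation}
 \label{eq:hyper}
 \bigl(\EE\|F\|^4\bigr)^{1/4}\le C_0\,\EE\|F\|
\end{equation}
for every polynomial $F$ of degree at most two in Gaussian variables, with
coefficients in any normed space.

\begin{lemma}
\label{lem:fourth}
For every Hermitian $Z$,
\[
 \EE\|Z_a^\circ\|_4^4
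 \le6\max\{\|Z\|_4^4,\|Z^\Gamma\|_4^4\}+3\|\tr_1Z^2\|_2^2.
\]
\end{lemma}

\begin{proof}
By Wick's formula, the left-hand side is the sum of
\[
 \sum_{i_1,\dots,i_4}\tr\bigl(Z_{i_1i_{\pi(1)}}Z_{i_2i_{\pi(2)}}
 Z_{i_3i_{\pi(3)}}Z_{i_4i_{\pi(4)}}\bigr)
\]
over the nine permutations $\pi$ of $\{1,2,3,4\}$ without fixed points.
The cycles $(1234)$ and $(1432)$ contribute $\|Z\|_4^4$ and
$\|Z^\Gamma\|_4^4$. The other four $4$-cycles contribute equally, by
cyclicity of the trace. For $(1243)$ the contribution is
$\sum_{i,k}\tr\bigl((Z^2)_{ik}((Z^\Gamma)^2)_{ik}\bigr)$, which has modulus
at most $\|Z\|_4^2\|Z^\Gamma\|_4^2$.

Each of $(12)(34)$ and $(14)(23)$ contributes $\|\tr_1Z^2\|_2^2$. Finally,
let $A$ and $B$ run over the blocks of $Z$. The contribution of $(13)(24)$
is $\sum_{A,B}\tr(ABA^*B^*)$. By Cauchy--Schwarz, its modulus is at most
$\sum_{A,B}\|AB\|_2^2=\|\tr_1Z^2\|_2^2$.
\end{proof}

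\begin{lemma}
\label{lem:frame}
Let $\psi_1,\dots,\psi_r$ be orthonormal, let $P=\sum_j\psi_j\psi_j^*$, and
suppose that $\tr_1P\le\eta^2I$. Let $V$ be the $n\times r$ matrix with
columns $(\psi_j)_a$. If $u$ is a vector with $Pu=0$ and $T$ is a Hermitian
operator with $TP=0$, then
\[
 \EE\|V^*V-I\|_2^2\le r\eta^2,\qquad
 \EE\|V^*u_a\|^2\le\eta^2\|u\|^2,\qquad
 \EE\|T_aV\|_2^2\le2\eta^2\,\EE\|T_a\|_2^2.
\]
\end{lemma}

\begin{proof}
Write $\psi_j=\sum_ie_i\otimes\psi_{j,i}$, so that
$\sum_{j,i}\psi_{j,i}\psi_{j,i}^*\le\eta^2I$. For any $\phi$, the $j$th
coordinate of $V^*\phi_a$ has mean $\langle\psi_j,\phi\rangle$. The sum of
the variances of the coordinates is
\[
 \sum_{j,i,k}|\langle\psi_{j,i},\phi_k\rangle|^2\le\eta^2\|\phi\|^2.
\]
Taking $\phi=\psi_1,\dots,\psi_r$ and $\phi=u$ gives the first two bounds.

Put $\chi_{ikl}=\bar a_ia_k\bar a_l-\delta_{ik}\bar a_l-\delta_{kl}\bar a_i$.
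These variables are orthogonal to all linear functions of $\bar a$, and
$\EE\chi_{ikl}\overline{\chi_{i'k'l'}}
=\delta_{kk'}(\delta_{ii'}\delta_{ll'}+\delta_{il'}\delta_{li'})$. We have
\[
 T_a(\psi_j)_a=\sum_{i,k,l}\chi_{ikl}T_{ik}\psi_{j,l}
 +(\tr_1T)(\psi_j)_a+(T\psi_j)_a,
\]
and the last term vanishes. Consequently,
\[
 \EE\|T_aV\|_2^2
 \le2\sum_{j,i,k,l}\|T_{ik}\psi_{j,l}\|^2
 +\sum_{j,l}\|(\tr_1T)\psi_{j,l}\|^2
 \le\eta^2\bigl(2\|T\|_2^2+\|\tr_1T\|_2^2\bigr).
\]
The third bound now follows from \eqref{eq:wick}.
\end{proof}

\subsection{Testing a witness}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Define $\varepsilon=\varepsilon(H)$ by $C_0(9\varepsilon^2H^2)^{1/4}=1/4$.
Put $Y=X^\Gamma$. Let $y_1,\dots,y_r$ be the eigenvalues of $Y$ of modulus
greater than $\varepsilon$, with orthonormal eigenvectors $\psi_j$. Set
\[
 P=\sum_{j=1}^r\psi_j\psi_j^*,\qquad Z=(I-P)Y,\qquad\eta=\beta/\varepsilon.
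\]
Since $\|Y\|_2=\|X\|_2$, we have $r\le H^2/\varepsilon^2$. Below, ``for
small $\beta$'' always refers to a bound that depends only on $H$.

For every unit vector $b\in\C^n$,
\[
 \langle b,(\tr_1X^2)b\rangle=\tr\bigl(X^2(I\otimes bb^*)\bigr)
 \le(m\tr X^4)^{1/2}\le\beta^2.
\]
Moreover, $\tr_1Y^2=\tr_1X^2$ and $Y^2\ge\varepsilon^2P+Z^2$. Hence
\begin{equation}
 \label{eq:marginals}
 \tr_1P\le\eta^2I,\qquad\tr_1Z^2\le\beta^2I.
\end{equation}

Let $W$ be block-positive, and put
\[
 T=(I-P)W(I-P),\qquad\theta=\EE\|T_a\|_1.
\]
Then
\begin{equation}
 \label{eq:three}
 \tr\bigl(W(I+Y)\bigr)
 =\tr T+\tr(TZ)+\sum_{j=1}^r(1+y_j)\langle\psi_j,W\psi_j\rangle.
\end{equation}
We bound each of the three terms by a multiple of $\theta$. Since $\theta$
may be much smaller than $\tr W$, bounds in terms of $\tr W$ would not
suffice.

Let $V$ be as in Lemma~\ref{lem:frame}, let $R$ be the orthogonal projection
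onto its range, and put $\Pi=I-R$. The event $\Omega=\{V^*V\ge I/4\}$
satisfies $\PP(\Omega^c)\le2r\eta^2$. On $\Omega$ we have $R\le4VV^*$.

\medskip
\emph{The first term.}
If $b$ lies in the range of $\Pi$, then $P(a\otimes b)=0$, and so
\[
 \langle b,T_ab\rangle=\langle a\otimes b,W(a\otimes b)\rangle\ge0.
\]
Thus $\Pi T_a\Pi\ge0$. The difference $T_a-\Pi T_a\Pi=T_aR+RT_a\Pi$ has trace
norm at most $2\sqrt r\,\|T_aR\|_2$. It follows that
\[
 \|T_a\|_1\le\tr T_a+4\sqrt r\,\|T_aR\|_2.
\]
Splitting according to $\Omega$ and using Lemma~\ref{lem:frame} and
\eqref{eq:hyper}, we obtain
\[
 \EE\|T_aR\|_2
 \le2\bigl(\EE\|T_aV\|_2^2\bigr)^{1/2}
 +\bigl(\PP(\Omega^c)\,\EE\|T_a\|_2^2\bigr)^{1/2}
 \le(2\sqrt2+\sqrt{2r})\,C_0\eta\theta.
\]
Since $\EE\tr T_a=\tr T$, we conclude that, for small $\beta$,
\begin{equation}
 \label{eq:first}
 \tr T\ge\theta/2.
\end{equation}

\medskip
\emph{The second term.}
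By \eqref{eq:marginals}, the Schmidt coefficients of each $\psi_j$ are at
most $\eta$. Hence $\|(\psi_j\psi_j^*)^\Gamma\|\le\eta^2$ by
\eqref{eq:witness}. For small $\beta$ this gives
\[
 \|Z^\Gamma\|=\Bigl\|X-\sum_jy_j(\psi_j\psi_j^*)^\Gamma\Bigr\|
 \le\beta+rH\eta^2\le\varepsilon.
\]
We also have $\|Z\|\le\varepsilon$, $\|Z^\Gamma\|_2=\|Z\|_2\le H$, and
$\|\tr_1Z^2\|_2^2\le\beta^2H^2\le\varepsilon^2H^2$. Lemma~\ref{lem:fourth}
therefore gives $\EE\|Z_a^\circ\|_4^4\le9\varepsilon^2H^2$. By
\eqref{eq:wick}, H\"older's inequality and \eqref{eq:hyper},
\begin{equation}
 \label{eq:second}
 |\tr(TZ)|\le\EE\bigl(\|T_a\|_1\|Z_a^\circ\|\bigr)
 \le C_0\theta\,(9\varepsilon^2H^2)^{1/4}=\theta/4.
\end{equation}

\medskip
\emph{The third term.}
Fix $j$ and put $u=(I-P)W\psi_j$. If $V^*b=e_j$, then $P(a\otimes b)=\psi_j$,
and block-positivity gives
\begin{equation}
 \label{eq:test}
 0\le\langle\psi_j,W\psi_j\rangle+2\operatorname{Re}\langle u_a,b\rangle
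 +\langle b,T_ab\rangle.
\end{equation}
By \eqref{eq:wick} and the Paley--Zygmund inequality,
$\|u_a\|\ge\|u\|/2$ with probability at least $9/32$. By Markov's
inequality, Lemma~\ref{lem:frame} and \eqref{eq:hyper}, each of the bounds
\[
 \|V^*u_a\|\le10\eta\|u\|,\qquad\|T_a\|\le100\,\theta,\qquad
 \|T_aV\|_2\le15C_0\eta\theta
\]
fails with probability at most $1/100$. For small $\beta$ we can therefore
fix $a\in\Omega$ satisfying all four inequalities.

Let $c=(V^*V)^{-1}e_j$ and $b_0=Vc$. Then $\|c\|\le4$, $\|b_0\|\le2$ and
$|\langle u_a,b_0\rangle|\le40\eta\|u\|$. Also $\|Ru_a\|\le20\eta\|u\|$, so
$\|\Pi u_a\|\ge\|u\|/4$ for small $\beta$. Hence there is a multiple $b_1$
of $\Pi u_a$ with
\[
 \langle u_a,b_0+b_1\rangle=0,\qquad\|b_1\|\le160\eta.
\]
If $u=0$, we take $b_1=0$. The vector $b=b_0+b_1$ satisfies $V^*b=e_j$ and
\[
 \|T_ab\|\le\|T_aV\|\,\|c\|+\|T_a\|\,\|b_1\|\le(60C_0+16000)\,\eta\theta.
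\]
For small $\beta$ we have $\|b\|\le3$. Thus \eqref{eq:test} gives, with an
absolute constant $C_1$,
\begin{equation}
 \label{eq:third}
 \langle\psi_j,W\psi_j\rangle\ge-C_1\eta\theta.
\end{equation}

\medskip
The hypothesis $I+Y\ge0$ gives $0\le1+y_j\le1+H$. Inserting
\eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third} into
\eqref{eq:three}, we obtain, for small $\beta$,
\[
 \tr\bigl(W(I+Y)\bigr)\ge\theta\Bigl(\frac14-C_1r(1+H)\eta\Bigr)\ge0.
\]
As $W$ was arbitrary, $I+Y$ is separable. So is its partial transpose $I+X$.
\end{proof}

\section{Discriminants, volumes and the entropy maximizer}
\label{sec:volumes}

\subsection{Reduction to the largest discriminant}

For $X\in\calH_0$ and a compact set $K\subseteq\calH_0$, put
\[
 \delta(X):=\prod_{i<j}(x_i-x_j)^{2/(N(N-1))},\qquad
 \delta(K):=\max_{X\in K}\delta(X).
\]
Reducing a matrix volume to such a maximum is the method that Saint Raymond
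\cite{SR} used for Schatten balls.

\begin{lemma}
\label{lem:fekete}
Let $K$ be $\Ks$ or $\Kp$. Then $\vrad(K)\sim e^{1/4}\sqrt N\,\delta(K)$.
If $X$ is uniformly distributed on $K$, then $\delta(X)/\delta(K)\to1$ in
probability.
\end{lemma}

\begin{proof}
Let $B$ be the Euclidean unit ball of $\calH_0$. By
Lemma~\ref{lem:elementary}, $B\subseteq K\subseteq NB$. The maximum
$\delta(B)$ is attained at the rescaled zeros of the $N$th Hermite
polynomial, whose discriminant is known \cite[Sections~6.7 and~6.71]{Szego}.
This gives
\[
 \delta(B)=\frac{\bigl(\prod_{k=1}^Nk^k\bigr)^{1/(N(N-1))}}{\sqrt{N(N-1)}}
 \sim\frac{e^{-1/4}}{\sqrt N}.
\]
In particular $|\log\delta(K)|=O(\log N)$.

The set $K^+$ of ordered spectra of elements of $K$ is convex, and its
$(N-1)$-dimensional volume is $e^{O(N\log N)}$. Weyl's integration formula
reads
\[
 \vol(K)=c_N\int_{K^+}\delta(x)^{N(N-1)}\dd x,
\]
where $c_N$ depends only on $N$. If $x^*\in K^+$ maximizes $\delta$, then
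$\delta\ge(1-1/N)\delta(K)$ on the subset $(1-1/N)x^*+N^{-1}K^+$ of $K^+$.
The integral is therefore $\delta(K)^{N(N-1)}e^{O(N\log N)}$. The same holds
for $B$, and comparison gives $\vrad(K)\sim\delta(K)/\delta(B)$. The same
estimate shows that
\[
 \PP\bigl(\delta(X)\le(1-\varepsilon)\delta(K)\bigr)
 \le(1-\varepsilon)^{N(N-1)}e^{O(N\log N)}\to0.\qedhere
\]
\end{proof}

\subs{}ection{Almost all absolutely PPT states}

We use two results about a random vector $X$ that is uniformly distributed
on a convex body $K\subseteq\mathbb R^d$, $d\ge2$, and has mean zero and
covariance matrix $\sigma^2I$. In this subsection, $C$ denotes absolute
constants. The slicing theorem of Klartag and Lehec \cite{KL} states that
\begin{equation}
 \label{eq:slicing}
 \sigma\sqrt d\le C\vrad(K).
\end{equation}
Klartag's bound on the Poincar\'e constant \cite{Klartag} states that, for
smooth $F$,
\begin{equation}
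 \label{eq:poincare}
 \Var F(X)\le C\sigma^2(\log d)\,\EE\|\nabla F(X)\|^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Let $X$ be uniformly distributed on $\Kp$, and put $h^2=\EE\|X\|_2^2$.
Unitary conjugation acts irreducibly on $\calH_0$. Hence $X$ has mean zero
and covariance $\sigma^2I$, with $\sigma^2=h^2/(N^2-1)$. On $\Kp$, the
arithmetic--geometric mean inequality and \eqref{eq:outer} give
\[
 m\delta(X)\le\frac N{N-1}\iint|Q_X(u)-Q_X(v)|\dd u\dd v\le32.
\]
By Lemma~\ref{lem:fekete} and \eqref{eq:slicing},
\begin{equation}
 \label{eq:h}
 h\le C\sqrt{n/m}=O(1).
\end{equation}

Fix a unit vector $e$ and let $F(X)=\|Xe\|^2$. Then
$\|\nabla F\|_2^2\le4F$. By unitary invariance, the moments of $F$ can be
computed by averaging over $e$, which gives
\[
 \EE F=\frac{h^2}N,\qquad
 \EE F^2=\frac{\EE(\tr X^2)^2+\EE\tr X^4}{N(N+1)}.
\]
Inequality \eqref{eq:poincare} yields $\Var F\le Ch^4N^{-3}\log N$. Since
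$\EE(\tr X^2)^2\ge h^4$, it follows that
\[
 \EE\tr X^4\le N(N+1)\Var F+\frac{h^4}N\le\frac{Ch^4\log N}N.
\]

The first two hypotheses of Proposition~\ref{prop:exact} are unitarily
invariant, and every unitary conjugate of $X$ satisfies the third. For every
$H>0$, we therefore have
\[
 \PP(X\notin\Ks)
 \le\PP(\|X\|_2>H)+\PP\bigl(m\tr X^4>\beta(H)^4\bigr)
 \le\frac{h^2}{H^2}+\frac{Ch^4\log N}{n\,\beta(H)^4}.
\]
Let $N\to\infty$, and then $H\to\infty$.
\end{proof}

\subsection{Comparable dimensions}

By Helly's theorem, an $L^1$-bounded sequence in $\calQ$ has a subsequence
that converges almost everywhere to an element of $\calQ$. By
\eqref{eq:outer}, this applies to the functions $Q_X$ with $X\in\Kp$.

\begin{lemma}
\label{lem:entropy}
\begin{enumerate}
\item If $Q_X$ is bounded in $L^1$ and $Q_X\to Q$ almost everywhere, then
$\limsup\log(m\delta(X))\le\Sigma(Q)$.
\item Let $Q\in\calQ$ be bounded and have mean zero. There are $X\in\calH_0$
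such that $Q(0+)\le Q_X\le Q(1-)$, $Q_X\to Q$ almost everywhere, and
$\log(m\delta(X))\to\Sigma(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_i=((i-1)/N,i/N)$ and $E_N=\bigcup_{i\ne j}I_i\times I_j$. Then
\[
 \log(m\delta(X))=\frac N{N-1}\iint_{E_N}\log|Q_X(u)-Q_X(v)|\dd u\dd v.
\]
In (i), the positive parts of the integrands are uniformly integrable, and
Fatou's lemma applies to the negative parts. For (ii), let $Q_X$ be equal on
$I_i$ to the mean of $Q$ over $I_i$. The difference $Q(u)-Q(v)$ does not
change sign on $I_i\times I_j$ when $i\ne j$. By Jensen's inequality, the
double integral is thus at least $\iint_{E_N}\log|Q(u)-Q(v)|\dd u\dd v$,
which tends to $\Sigma(Q)$. The matching upper bound is (i).
\end{proof}

The functional $\Sigma$ is concave in the quantile function, an instance of
displacement convexity in the sense of McCann \cite{McCann}. We use this for
uniqueness, and we certify the maximizer through $\log t\le t-1$. Both
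devices are applied by Matzberger and Prochno \cite{MP} to the Boltzmann
entropy under a Lorentz constraint.

\begin{proof}[Proof of Theorem~\ref{thm:volume}(i) and (ii)]
Let $\Sigma_\tau$ be the supremum of $\Sigma(Q)$ over $Q\in\calQ$ with
$\calN_\tau(Q)\le1$. Both functionals are unchanged when a constant is added
to $Q$. A small multiple of $\Qsc$ shows that $\Sigma_\tau>-\infty$.

If $X\in\Kp$, then every subsequential limit $Q$ of $Q_X$ satisfies
$\calN_\tau(Q)\le1$, by Lemma~\ref{lem:limit}. Lemma~\ref{lem:entropy}(i)
gives $\limsup\log(m\delta(\Kp))\le\Sigma_\tau$.

Conversely, let $\calN_\tau(Q)\le1$ and $\Sigma(Q)>-\infty$. For
$0<\varepsilon<1/2$, put
\[
 Q^\varepsilon(u)=(1-\varepsilon)\,Q\bigl(\varepsilon+(1-2\varepsilon)u\bigr)
 -c_\varepsilon,
\]
where $c_\varepsilon$ is chosen to make the mean zero. This function is
bounded, $\Delta_{Q^\varepsilon}\le(1-\varepsilon)\Delta_Q$, and
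$\Sigma(Q^\varepsilon)\to\Sigma(Q)$ as $\varepsilon\to0$. By
Lemma~\ref{lem:limit}, the operators that Lemma~\ref{lem:entropy}(ii)
associates with $Q^\varepsilon$ eventually belong to $\Kp$. We conclude that
\[
 \log(m\delta(\Kp))\longrightarrow\Sigma_\tau.
\]
Lemma~\ref{lem:fekete} and $\vrad(\APPT)=\vrad(\Kp)/N$ give the volume
formula with $\Sigma_\tau$ in place of $\Sigma(Q_\tau)$.

A subsequential limit of $Q_X$, with $X$ maximizing $\delta$ on $\Kp$,
attains $\Sigma_\tau$. If $Q$ and $R$ both attain it, then $(Q+R)/2$ is
admissible, because $\calN_\tau$ is convex. Strict concavity of the
logarithm forces $Q(u)-Q(v)=R(u)-R(v)$ almost everywhere. The maximizer of
mean zero is therefore unique.

Now consider any sequence $X\in\Kp$ with $\|X\|_2=O(1)$ and
$\delta(X)/\delta(\Kp)\to1$. Since $\int Q_X^2=(m/n)\|X\|_2^2$ is bounded,
every subsequential limit of $Q_X$ has mean zero. It also attains
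$\Sigma_\tau$, so it equals $Q_\tau$. In view of \eqref{eq:h} and
Lemma~\ref{lem:fekete}, this proves convergence in probability of the
empirical eigenvalue distribution. Theorem~\ref{thm:ratio} transfers both
assertions of (i) from $\APPT$ to $\ASEP$.

For (ii), let $\mu$ be the semicircle law. Its Hilbert transform is $x/2$ on
$[-2,2]$, so for smooth $f$,
\[
 \iint\frac{f(x)-f(y)}{x-y}\dd\mu(x)\dd\mu(y)=\int xf(x)\dd\mu(x).
\]
By truncation, mollification and Fatou's lemma, the inequality ``$\le$''
holds for every nondecreasing $f\in L^1(\mu)$. If $\calN_1(Q)\le1$, we apply
it to $f=Q\circ\Qsc^{-1}$ and use Lemma~\ref{lem:semicircle}:
\[
 \Sigma(Q)-\Sigma(\Qsc)
 \le\iint\frac{Q(u)-Q(v)}{\Qsc(u)-\Qsc(v)}\dd u\dd v-1
 \le\int_0^1Q\,\Qsc-1\le0.
\]
Since $\calN_1(\Qsc)=1$, we have $Q_1=\Qsc$. The classical value
$\Sigma(\Qsc)=-1/4$ completes the proof.
\end{proof}

\subsection{Unbalanced dimensions}

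\begin{proof}[Proof of Theorem~\ref{thm:volume}(iii)]
Passing to a subsequence, we may assume that $m$ is constant or tends to
infinity. Put $\iota=\lim1/m$ and $b=\lim b_m$. Let $\Sigma_*$ be the
supremum of $\Sigma$ over the bounded $Q\in\calQ$ of mean zero that satisfy
\begin{equation}
 \label{eq:range}
 \frac{1-\iota}2\,Q(1-)-\frac{1+\iota}2\,Q(0+)\le1.
\end{equation}
For such $Q$, the operators that Lemma~\ref{lem:entropy}(ii) associates with
$(1-\varepsilon)Q$ eventually belong to $\Ks$, by
Lemma~\ref{lem:elementary}(i). Hence
$\liminf\log(m\delta(\Ks))\ge\Sigma_*$.

Let $X\in\Kp$. By \eqref{eq:outer}, $-4\le mx^-\le0\le mx^+\le4$. Outside a
set of measure $m/n$, corresponding to the $m^2$ extreme eigenvalues, we have
$mx^-\le Q_X\le mx^+$. On the upper part of this set, $Q_X\ge-4$ and its mean
is at most $4$; the lower part is similar. The integral of $|Q_X|$ over the
set is therefore $O(m/n)$. It follows that every subsequential limit of
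$Q_X$ is bounded, has mean zero and, by \eqref{eq:outer}, satisfies
\eqref{eq:range}. Lemma~\ref{lem:entropy}(i) gives
$\limsup\log(m\delta(\Kp))\le\Sigma_*$.

It remains to compute $\Sigma_*$. A nonconstant bounded $Q$ of mean zero can
be written as $Q=\ell(R-t)$, where $R(0+)=-1$, $R(1-)=1$ and $t=\int R$.
Condition \eqref{eq:range} becomes $\ell(1+\iota t)\le1$. The expansion of
$\log|x-y|$ in the Chebyshev polynomials $T_k$ gives
\[
 \Sigma(R)=-\log2-\sum_{k\ge1}\frac2k\Bigl(\int_0^1T_k(R(u))\dd u\Bigr)^2
 \le-\log2-2t^2.
\]
For $|t|\le1/2$, equality holds for the law with density
$(1+2tx)/(\pi\sqrt{1-x^2})$ on $[-1,1]$. The function
$-2t^2-\log(1+\iota t)$ is concave on $[-1,1]$, and its derivative vanishes
at $t=-b/2\in[-1/2,0]$. Since $2-b_m/m=1/(mb_m)$, we obtain
\[
 e^{\Sigma_*}=\frac{e^{-b^2/2}}{2-\iota b}=\lim mb_m\,e^{-b_m^2/2}.
\]
The claim now follows from Lemma~\ref{lem:fekete}.
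\end{proof}

\section{Random induced states}
\label{sec:induced}

We use the following facts about the spectrum of $\rho_s$. All convergences
are in probability.
\begin{enumerate}[label=(\alph*)]
\item If $s/N\to\infty$, then the empirical eigenvalue distribution of
$\sqrt{s/N}\,(N\rho_s-I)$ converges to the semicircle law, and its extreme
eigenvalues converge to $\pm2$ \cite{CNY}.
\item If $s/N\to c\in(0,\infty)$, then the empirical eigenvalue distribution
of $N\rho_s$ converges to the Marchenko--Pastur law with mean $1$ and
variance $1/c$. The extreme eigenvalues converge to the extreme points
$\lambda_+=(1+c^{-1/2})^2$ and $\lambda_-=\max\{1-c^{-1/2},0\}^2$ of its
support \cite{BS}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The function $\Delta_{\Qsc}$ is continuous and decreasing, with limit $2$ at
zero. Since $\sup_S\EE SS'=1$, formula \eqref{eq:N} with $\tau=0$ and
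$\Delta_{\Qsc}(0)=2$ agrees with \eqref{eq:kappa}. Thus $\kappa$ is
nonincreasing, and it is continuous by the argument for
\eqref{eq:lipschitz}. Lemma~\ref{lem:semicircle} gives $\kappa(1)=1$.

Put $X=N\rho_s-I$. Passing to a subsequence, we may assume that
$m/n\to\tau\in[0,1]$, that $s/N\to c\in[0,\infty]$, and that $m$ is constant
or tends to infinity.

\medskip
\emph{The case $m\to\infty$ and $c=\infty$.}
Write $X=(m^2N/s)^{1/2}X'$. By (a), the functions $Q_{X'}$ converge to
$\Qsc$, and so do their extreme values. Also $s_{m,n}\sim\kappa(\tau)m^2N$.

Suppose that $\tau>0$. Lemma~\ref{lem:limit} gives
$g(X')\to\kappa(\tau)^{1/2}$, so
\begin{equation}
 \label{eq:g-induced}
 (s/s_{m,n})^{1/2}\,g(X)\longrightarrow1.
\end{equation}
If $s\le(1-\varepsilon)s_{m,n}$, then $X\notin\Kp$ with probability tending
to one. If $s\ge(1+\varepsilon)s_{m,n}$, then $X\in\Kp$ and $\|X\|\le3/m$
with probability tending to one. On this event
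\[
 \|X\|_2^2\le9n/m=O(1),\qquad m\tr X^4\le81n/m^2\to0,
\]
and Proposition~\ref{prop:exact} gives $X\in\Ks$ for large $N$.

Suppose that $\tau=0$. Then $x^+$ and $x^-$ are means of $o(N)$ extreme
eigenvalues. By (a), relation \eqref{eq:g-induced} holds with $g(X)$
replaced by either of the quantities
\begin{equation}
 \label{eq:two-tests}
 \frac{m-1}2x_1-\frac{m+1}2x_N,\qquad\frac{m-1}2x^+-\frac{m+1}2x^-.
\end{equation}
Both assertions follow from Lemma~\ref{lem:elementary}.

\medskip
\emph{The case $m\to\infty$ and $c<\infty$.}
Here $s/s_{m,n}\to0$. If $c>0$, then $\|X\|_1/N$ converges to a positive
number by (b). If $c=0$, then all but $o(N)$ eigenvalues of $X$ equal $-1$.
In both situations $\int|Q_X|\to\infty$, so \eqref{eq:outer} fails with
probability tending to one.

\medskip
\emph{The case of constant $m$.}
Now $s_{m,n}/N\to c_m:=(m+\sqrt{m^2-1})^2$. If $c=0$, then $x^-=-1$
eventually, and \eqref{eq:outer} fails. If $c=\infty$, then $\|X\|\to0$, and
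Lemma~\ref{lem:elementary}(i) applies. If $0<c<\infty$, then by (b) both
quantities in \eqref{eq:two-tests} converge to
\[
 1+\frac{(m-1)\lambda_+-(m+1)\lambda_-}2.
\]
This limit is less than one for $c>c_m$ and greater than one for $c<c_m$.
Lemma~\ref{lem:elementary} completes the proof.
\end{proof}

\end{document}
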